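\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\best}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{\textbf{The best constant in Schauder estimates for\\ degenerate stable Kolmogorov equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Kolmogorov equation of a chain of $n$ equations in $\R^d$, driven by a symmetric $\alpha$-stable noise and perturbed by a H\"older drift. We determine the order of the best constant in its global Schauder estimate, jointly in the dimension $d$, the time horizon $T\ge1$ and the size $K\ge1$ of the drift. The constant is linear in $T$ and has explicit polynomial growth in $K$. For the fractional Laplacian and for the cylindrical stable operator, it is bounded independently of $d$. Over all stable symbols lying within a fixed factor $\eta>1$ of $|p|^\alpha$, it has explicit polynomial growth in $d^{1/\alpha-1/2}$. If only the lower bound on the symbol is kept, there is no uniform constant when $\alpha<2$ and $d\ge4$. The estimates hold for every $\alpha\in(0,2]$ and every $n$.
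\end{abstract}

{\small\textbf{MSC:} Primary: 35K65, 35R09, 35B45; Secondary: 60H30, 60G52.}

\section{Introduction}

Let $T>0$ and let $n,d$ be positive integers. We study the constant in the global Schauder estimate for the problem
\begin{equation}\label{PDE}
\begin{cases}
\partial_tu+\langle Ax+F(t,x),D_xu\rangle+Lu=-f&\text{on }[0,T]\times\R^{nd},\\
u(T,\cdot)=g&\text{on }\R^{nd}.
\end{cases}
\end{equation}
Here $x=(x_1,\dots,x_n)$ with $x_i\in\R^d$, and $L$ is a symmetric $\alpha$-stable operator acting on $x_1$ only. The linear drift is given by $(Ax)_1=0$ and $(Ax)_i=A_{i,i-1}x_{i-1}$ for $i\ge2$, with invertible blocks. The perturbation $F=(F_1,\dots,F_n)$ is H\"older continuous and possibly unbounded, and $F_i$ depends only on $(t,x_i,\dots,x_n)$. The associated stochastic equation is
\begin{equation}\label{SDE}
dX_t=\bigl(AX_t+F(t,X_t)\bigr)dt+B\,dZ_t,\qquad Bz:=(z,0,\dots,0),
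\end{equation}
where $Z$ is the stable process generated by $L$.

Fix $\beta\in(0,1)$ and write, throughout the paper,
\[
s:=\alpha+\beta,\qquad a_i:=1+\alpha(i-1).
\]
In the anisotropic H\"older norms recalled in Section \ref{sec:norms}, Marino \cite[Theorem 1]{Ma20} proved the estimate
\begin{equation}\label{Schauder}
\|u\|_{s}\le\best\,\bigl(\|f\|_\beta+\|g\|_s\bigr).
\end{equation}
He assumes that the symbol $\psi$ of $-L$ is comparable to $|p|^\alpha$ and that $1<s<2$. For $\alpha<1$ he also requires $\beta<\alpha$ and $1-\alpha<(\alpha-\beta)/a_n$. His proof iterates a short-time bound, which produces a constant exponential in $T$, and it does not follow the dependence on $d$. He points out the gap between such a constant and those which Krylov and Priola \cite{KP} obtained for the heat equation.

We find the true order of $\best$. Take the exponents of \cite{Ma20}, let $n\ge2$ and $T,K\ge1$, and consider all drifts of H\"older seminorm at most $K$. For the fractional Laplacian, and for the cylindrical stable operator, the best constant satisfies
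\begin{equation}\label{intro1}
\best\asymp T\,K^{s/\min(\beta,\,s-1)}\qquad\text{uniformly in }d.
\end{equation}
Now allow every stable symbol with $\eta^{-1}|p|^\alpha\le\psi(p)\le\eta|p|^\alpha$. For each $\eta>1$, however close to one, the best constant becomes
\begin{equation}\label{intro2}
\best\asymp T\,D^{s}\max\Bigl\{\bigl(KD^{1-\frac{\beta}{a_n}}\bigr)^{\frac{s}{s-1}},\ \bigl(KD^{1-\frac{1+\beta}{a_n}}\bigr)^{\frac{s}{\beta}}\Bigr\},\qquad D:=d^{\frac1\alpha-\frac12}.
\end{equation}
For $n=2$, $\alpha=1$ and $\beta=1/2$, the two orders are $TK^3$ and $TK^3d^{15/8}$. The growth in $d$ is caused by the jumps and disappears at $\alpha=2$. Our proof also removes the restrictions above: it works for all $\alpha\in(0,2]$ and $\beta\in(0,1)$, and it allows rougher drifts in the degenerate components.

\paragraph{Related Results.}
For $\alpha=2$, Schauder estimates for degenerate Kolmogorov equations are due to Lunardi \cite{Lu} for linear drifts, to Priola \cite{Pr} for certain smooth non-linear drifts, and to Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM} for H\"older drifts. In the non-local case, Hao, Wu and Zhang \cite{HWZ} treat $n=2$ with state-dependent jump kernels, and Marino \cite{Ma21} treats general L\'evy Ornstein--Uhlenbeck operators. Marino and Menozzi \cite{MM} study weak uniqueness for \eqref{SDE} when $\alpha>1$. For $n=1$ and $\alpha<1$, the estimate of \cite{CMP} was recently extended by Li and Zhao \cite{LZ} to all non-degenerate stable operators and all $\beta\in(1-\alpha,1)$. Their bound contains the factor $K^{s/(s-1)}$, with a constant depending on $d$ and on the mass of the spherical measure.

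The closest work on constants is \cite{KP}. There the constants of the one-dimensional heat equation are shown to be valid in every dimension, for all diffusion matrices $a(t)\ge I$, with no upper bound on $a(t)$. Marino, Menozzi and Priola \cite{MMP1,MMP2} prove that the constants of degenerate Ornstein--Uhlenbeck operators, local or not, are unchanged by adding a non-negative second-order term with coefficients depending on time. Dimension-free estimates also underlie the infinite-dimensional theory of Cannarsa and Da Prato \cite{CD} and of Lunardi and R\"ockner \cite{LR}. To our knowledge, no earlier work gives a dimension-free Schauder estimate for a stable chain with H\"older drift in its degenerate components, or identifies the growth in $d$ of the constant for general stable operators.

\paragraph{Mathematical Outline.}
The proofs in \cite{CHM,Ma20} integrate the error term $F_i\cdot D_{x_i}u$ by parts and use moments of a frozen density. Both steps depend on the dimension, and the second also restricts $\alpha$. We compare solutions of \eqref{SDE} driven by nearby noise paths instead, so that the size of the noise never enters. The smoothing comes from a single real Gaussian variable, which we extract from the stable process. It moves the endpoint of the linear chain along a prescribed line, and it moves the rest of the path by an amount bounded independently of $d$.

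For the lower bounds, we construct a stable noise whose largest components can be recovered from $d-1$ of its coordinates. Subtracting them from the remaining coordinate leaves a Lipschitz observable which fluctuates only by $d^{1/2-1/\alpha}$. A Peano-type drift acting on this observable then attains the upper bound.

Several ingredients are borrowed. The conditionally Gaussian representation of stable laws is classical \cite{ST}, and Zhang \cite{Zh} used such conditioning for gradient estimates. Steering a degenerate system by a Cameron--Martin shift appears, for instance, in \cite{GW}. Third differences are used for these spaces in \cite{Pr}, and higher differences are combined with a one-step approximation in \cite{DF}. The lower bounds use random Euclidean sections \cite{FLM}, restricted isometries \cite{CT}, decoders obtained by Lipschitz extension \cite{CDPW}, and Peano examples in the spirit of \cite{MM}.

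\paragraph{Organization of the paper.}
Section 2 contains the assumptions and the three theorems. Section 3 proves the upper bound for smooth data, using a splitting of the noise which is constructed in Section 4. Section 5 passes to H\"older data. Section 6 proves the lower bounds, and Section 7 treats symbols bounded only from below. Two lemmas on finite differences are proved in the Appendix.

\section{Setting and Main Results}

Vectors carry the Euclidean norm and matrices the operator norm. We write $e_1,\dots,e_d$ for the canonical basis of $\R^d$.

\subsection{Considered Operators}

Let $\alpha\in(0,2]$ and let $\mu$ be a finite symmetric measure on $\mathbb S^{d-1}$. The operator $L$ is the generator, acting on $x_1$, of the L\'evy process $Z$ with
\[
\E e^{ip\cdot Z_t}=e^{-t\psi(p)},\qquad\psi(p)=\int_{\mathbb S^{d-1}}|p\cdot\omega|^\alpha\,\mu(d\omega).
\]
We call such a $\psi$ a stable symbol. We use two non-degeneracy conditions, of which the first is that of \cite{Ma20}.
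\begin{description}
\item[(ND$_\eta$)] For all $p\in\R^d$, $\ \eta^{-1}|p|^\alpha\le\psi(p)\le\eta|p|^\alpha$.
\item[(E$_\sigma$)] There is a finite measure $\pi$ on the symmetric $d\times d$ matrices $0\le\Sigma\le I$ such that
\[
\psi(p)=\int(p\cdot\Sigma p)^{\alpha/2}\,\pi(d\Sigma),\qquad\mathsf M:=\int\Sigma\,\pi(d\Sigma)\ge\sigma^\alpha I.
\]
\end{description}
Here $\eta\ge1$ and $\sigma>0$. Condition (E$_\sigma$) imposes no upper bound on $\psi$. For $\alpha=2$ it says that $\psi(p)\ge\sigma^2|p|^2$.

\begin{lemma}\label{lem:E}
The symbols $\sigma^\alpha|p|^\alpha$ and $\sigma^\alpha\sum_l|p\cdot e_l|^\alpha$ satisfy \textup{(E$_\sigma$)}. Moreover, \textup{(ND$_\eta$)} implies \textup{(E$_\sigma$)} with $\sigma=c(\alpha,\eta)\,d^{1/2-1/\alpha}$.
\end{lemma}

\begin{proof}
For the two examples take $\pi=\sigma^\alpha\delta_I$ and $\pi=\sigma^\alpha\sum_l\delta_{e_l\otimes e_l}$. Under (ND$_\eta$), let $\pi$ be the image of $\mu$ under $\omega\mapsto\omega\otimes\omega$. Let $G$ be a standard Gaussian vector in $\R^d$ and $\gamma_\alpha:=\E|G\cdot e_1|^\alpha$. Then $\gamma_\alpha\,\mu(\mathbb S^{d-1})=\E\psi(G)\le\eta d^{\alpha/2}$. For $|p|=1$, H\"older's inequality gives
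\[
\eta^{-1}\le\psi(p)\le(p\cdot\mathsf Mp)^{\alpha/2}\,\mu(\mathbb S^{d-1})^{1-\alpha/2}.
\]
Hence $p\cdot\mathsf Mp\ge c(\alpha,\eta)\,d^{\alpha/2-1}$.
\end{proof}

\subsection{Intrinsic Scales and Associated H\"older Spaces}\label{sec:norms}

The dilations of the chain and the corresponding gauge are
\[
\mathbb T_rx:=(r^{a_1}x_1,\dots,r^{a_n}x_n),\qquad\rho(x):=\max_i|x_i|^{1/a_i}.
\]
We write $\Delta_h^3\phi(x):=\sum_{l=0}^3c_l\,\phi(x+lh)$, where $c_l=(-1)^{3-l}\binom3l$.

Let $0<\gamma<1+\alpha$ and let $\phi$ be bounded and continuous on $\R^{nd}$. We denote by $[\phi]_{\gamma,i}$ its H\"older seminorm of order $\gamma/a_i$ in $x_i$, taken uniformly in the other variables. For $i\ge2$ this order is less than one. For $i=1$ and non-integer $\gamma$, we mean the seminorm of order $\gamma-\lfloor\gamma\rfloor$ of $D_{x_1}^{\lfloor\gamma\rfloor}\phi$. For $\gamma\in\{1,2\}$ we use the Zygmund seminorm $[\phi]_{\gamma,1}:=\sup_{x,z}|\Delta^3_{Bz}\phi(x)|/|z|^\gamma$. Set
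\[
[\phi]_\gamma^{\sigma}:=\sum_{i=1}^n\sigma^{\gamma/a_i}[\phi]_{\gamma,i},\qquad[\phi]_\gamma:=[\phi]^1_\gamma,\qquad
\|\phi\|_\gamma:=\sum_{0\le k<\gamma}\|D^k_{x_1}\phi\|_\infty+[\phi]_\gamma .
\]
For non-integer $\gamma$, this is a rotation-invariant norm on the space $C^\gamma_{b,d}$ of \cite{Ma20}. For functions of $(t,x)$, every norm includes a supremum over $t\in[0,T]$. In the proofs we work with
\[
\cN(\phi):=\sup_{x,\;h\ne0}\frac{|\Delta_h^3\phi(x)|}{\rho(h)^s}.
\]

\begin{lemma}[Norms and Differences]\label{lem:norms}
Let $\phi$ be bounded and continuous. With constants independent of $d$, the following hold.
\begin{enumerate}
\item[(i)] $\cN(\phi)\asymp[\phi]_s$ and $\|\phi\|_s\asymp\|\phi\|_\infty+[\phi]_s$.
\item[(ii)] Let $b\in(0,1]$ be such that $\vartheta:=ba_i/s<1$. If $x$ and $y$ differ only in the $i$-th block, then
\[
|\phi(x)-\phi(y)|\le C_b\,\cN(\phi)^\vartheta\,\|\phi\|_\infty^{1-\vartheta}\,|x_i-y_i|^b .
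\]
\end{enumerate}
\end{lemma}

\subsection{Assumptions and Main Results}

The following assumptions are in force from now on.
\begin{description}
\item[(H)] $\|A_{i,i-1}\|\le\Lambda$ and $\|A_{i,i-1}^{-1}\|\le\Lambda$ for $2\le i\le n$.
\item[(P)] $\alpha\in(0,2]$ and $\beta\in(0,1)$. The exponents $\theta_{ij}\in(0,1]$, $1\le i\le j\le n$, satisfy
\[
\eps_{ij}:=a_j\theta_{ij}-a_i+\alpha>0,\qquad a_j\theta_{1j}\ge\beta .
\]
\item[(R$_K$)] The functions $F$ and $f$ are Borel, $F(\cdot,0)$ is bounded, $\|f\|_\beta+\|g\|_s<\infty$, and
\[
|F_i(t,x)-F_i(t,y)|\le K\sum_{j\ge i}|x_j-y_j|^{\theta_{ij}} .
\]
\end{description}
Unless stated otherwise, the constants $C$ and $c$, and those implied by $\asymp$, depend only on $\alpha$, $\beta$, $n$, $\Lambda$ and the $\theta_{ij}$.

\begin{remark}[About the Assumptions]
In \cite{Ma20} the exponents are $\theta_{1j}=\beta/a_j$ and $\theta_{ij}=(a_{i-1}+\beta)/a_j$ for $i\ge2$. In the range considered there they are all less than one, and $K$ is comparable to the seminorm $\|F\|_H$ of that paper. They give $\eps_{1j}=s-1$, and $\eps_{ij}=\beta$ for $i\ge2$. Thus (P) contains that setting. The inequality $\eps_{ij}>0$ says that the drift is negligible at small scales. For $i=j\ge2$ it is the threshold for weak uniqueness found in \cite{MM}.
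\end{remark}

We shall use the exponents
\[
\eps_i:=\min\{\eps_{kj}:k\le i,\ k\le j\},\qquad b_i:=\frac{s}{a_i+\eps_i},\qquad\vartheta_i:=\frac{a_i}{a_i+\eps_i}<1 .
\]
We have $a_i+\eps_i\ge s$, by (P) if $i=1$ and because $a_2>s$ otherwise. Hence $b_i\le1$, and Lemma \ref{lem:norms}(ii) applies with $(b,\vartheta)=(b_i,\vartheta_i)$. Also,
\begin{equation}\label{young}
a_ib_i+\eps_i\ge(a_i+\eps_i)b_i=s>\alpha .
\end{equation}
Since $\eps_i\le\eps_{ii}$, this gives $b_i+\theta_{ii}>1$.

The last inequality gives a meaning to $F_i\cdot D_{x_i}u$. Indeed, let $\theta,b\in(0,1]$ with $\theta+b>1$. The product estimates in Besov spaces \cite[Section 2.8]{BCD} extend the pairing $\int\Phi\cdot D\phi$ to compactly supported $\Phi\in C^\theta(\R^d;\R^d)$ and to $\phi\in C^b(\R^d)$, with
\begin{equation}\label{pairing}
\Bigl|\int_{\R^d}\Phi\cdot D\phi\Bigr|\le C(d,\theta,b,\operatorname{supp}\Phi)\,\|\Phi\|_{C^\theta}[\phi]_{C^b}.
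\end{equation}
We apply this in $x_i$ and integrate in the other variables. It is used only for existence and uniqueness.

\begin{definition}
A \emph{weak solution} of \eqref{PDE} is a continuous function $u$ with $\|u\|_s<\infty$ such that, for every $t\in[0,T]$ and in the sense of distributions on $\R^{nd}$,
\[
u(t)=g+\int_t^T\bigl(Lu+\langle Ax+F,D_xu\rangle+f\bigr)(v)\,dv .
\]
\end{definition}

The mild solutions of \cite{Ma20} are weak solutions, by Theorem 2 of that paper. Our bounds are expressed through
\begin{equation}\label{kappa}
\kappa:=\max_{i\le j}\bigl(K\sigma^{\theta_{ij}-1}\bigr)^{1/\eps_{ij}},\qquad
\Theta(\sigma,T,K):=\sigma^{\frac{\beta}{a_n}-s}+T\Bigl(1+\Bigl(\frac\kappa\sigma\Bigr)^{s}\Bigr).
\end{equation}
The drift becomes comparable to a noise of amplitude $\sigma$ at time $\kappa^{-\alpha}$.

\begin{theorem}[Dimension-Free Schauder Estimates]\label{thm:upper}
Assume \textup{(E$_\sigma$)}. Then \eqref{PDE} has a unique weak solution $u$, and
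\begin{equation}\label{main}
[u]^\sigma_s\le C\Bigl([f]^\sigma_\beta+[g]^\sigma_s+\kappa^s\bigl(\|g\|_\infty+T\|f\|_\infty\bigr)\Bigr).
\end{equation}
The constant $C$ is independent of $d$, $T$, $K$, $\sigma$ and $\psi$. Equation \eqref{SDE} has a weak solution starting from any $(t,x)$, and every such solution satisfies
\begin{equation}\label{FK}
u(t,x)=\E\Bigl[g(X_T)+\int_t^Tf(v,X_v)\,dv\Bigr].
\end{equation}
In particular, if $\sigma\le1\le T$, then \eqref{Schauder} holds with $\best=C\,\Theta(\sigma,T,K)$.
\end{theorem}

By Lemma \ref{lem:E}, the theorem applies to every non-degenerate stable symbol. Let $\best(\psi,T,K)$ be the smallest constant for which \eqref{Schauder} holds for all $F,f,g$ satisfying (R$_K$).

\begin{theorem}[Order of the Best Constant]\label{thm:sharp}
Assume that all $\theta_{ij}<1$. Let $T\ge1$, and let either $KT\ge1$ or $K=0$.
\begin{enumerate}
\item[(a)] If $\sigma\le1$ and $\psi(p)$ is $\sigma^\alpha|p|^\alpha$ or $\sigma^\alpha\sum_l|p\cdot e_l|^\alpha$, then in every dimension
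\[
\best(\psi,T,K)\asymp\Theta(\sigma,T,K).
\]
\item[(b)] For every $\eta>1$ and every $d$, with implied constants depending also on $\eta$,
\[
\sup\bigl\{\best(\psi,T,K):\psi\text{ satisfies \textup{(ND$_\eta$)} on }\R^d\bigr\}\asymp\Theta\bigl(d^{\frac12-\frac1\alpha},T,K\bigr).
\]
\end{enumerate}
\end{theorem}

If $K\ge1$, then $\kappa\ge1$ and $\Theta\asymp T(\kappa/\sigma)^s$. For the exponents of \cite{Ma20} and $n\ge2$, the maximum in \eqref{kappa} is attained at $(i,j)=(1,n)$ or $(2,n)$. This gives \eqref{intro1} and \eqref{intro2}. The dimensional loss is present even when $n=1$ and $F=0$, where $\Theta\asymp d^{1-\alpha/2}+T$ in (b).

For $\alpha=2$, Theorem \ref{thm:upper} needs only a lower bound on $\psi$, as in \cite{KP}. For jump noise this fails, even in a fixed dimension.

\begin{theorem}[A Lower Bound on the Symbol Is Not Enough]\label{thm:onesided}
Let $\alpha<2$, $d\ge4$ and $T,K>0$. Then the supremum of $\best(\psi,T,K)$ over the stable symbols with $\psi(p)\ge|p|^\alpha$ is infinite.
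\end{theorem}

We do not determine the dependence of the best constant on $n$, $\Lambda$, $\eta$ or the exponents. Nor do we claim a matching lower bound when $T<1$ or $0<KT<1$.

In all the proofs we assume that $A_{i,i-1}=I$. This is achieved by replacing $x_i$ with $(A_{i,i-1}\cdots A_{2,1})^{-1}x_i$ for $i\ge2$. The change leaves the noise untouched, and alters $K$, $\kappa$ and the norms only by bounded factors.

\section{Proof through Perturbative Approach}\label{sec:apriori}

In this section we prove \eqref{main} for \emph{smooth data}. By this we mean that $f$, $g$ and $F$ also have bounded spatial derivatives of every positive order. Equation \eqref{SDE} is then solved path by path, and the derivatives of its flow are bounded by deterministic constants. We define $u$ by \eqref{FK}. It has bounded spatial derivatives of all orders, and it solves \eqref{PDE} by the Markov property and It\^o's formula. Since $s<3$, the quantity $\sup_t\cN(u(t,\cdot))$ is finite.

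\subsection{Scaling}

Assume (E$_\sigma$) and let $r>0$. The function $\tilde u(t,y):=u(r^\alpha t,\sigma\mathbb T_ry)$ is given by \eqref{FK} with the noise $(\sigma r)^{-1}Z_{r^\alpha t}$, the terminal condition $\tilde g(y):=g(\sigma\mathbb T_ry)$, and
\[
\tilde f(t,y):=r^\alpha f(r^\alpha t,\sigma\mathbb T_ry),\qquad\tilde F_i(t,y):=\sigma^{-1}r^{\alpha-a_i}F_i(r^\alpha t,\sigma\mathbb T_ry).
\]
The new noise has symbol $\sigma^{-\alpha}\psi$, so it satisfies (E$_1$). Moreover,
\begin{gather}
[\tilde u]_s=r^s[u]_s^\sigma,\qquad[\tilde g]_s=r^s[g]^\sigma_s,\qquad[\tilde f]_\beta=r^s[f]^\sigma_\beta,\label{scale1}\\
|\tilde F_i(t,y)-\tilde F_i(t,y')|\le\sum_{j\ge i}(\kappa r)^{\eps_{ij}}|y_j-y_j'|^{\theta_{ij}}.\label{scale2}
\end{gather}

\subsection{Smoothing Effect of the Proxy}

Our proxy is the linear chain. For a c\`adl\`ag path $k$ in $\R^d$, let $Y(k)$ solve
\[
Y_t(k)=\int_0^tAY_v(k)\,dv+Bk(t).
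\]
Its $i$-th block is the $(i-1)$-fold primitive of $k$. The next result is the only place where non-degeneracy is used. It is proved in Section \ref{sec:split}.

\begin{prop}[Splitting of the Noise]\label{prop:split}
Assume \textup{(E$_1$)} and let $w\in\R^{nd}$. On a suitable probability space,
\[
Z_t=Z_t^\perp+\frac{\xi}{q}\,k(t),\qquad t\in[0,1],
\]
where $Z^\perp$ and $k$ are random c\`adl\`ag paths, $q\ge1$ is a random variable, and $\xi$ is a real standard Gaussian variable independent of $(Z^\perp,k,q)$. Moreover,
\[
Y_1(k)=w\ \text{ a.s.},\qquad\E\|k\|_\infty\le C|w|,\qquad\|q\|_{L^4}\le1+C|w|.
\]
\end{prop}

The variable $\xi$ is used through the following fact, which is proved in the Appendix.

\begin{lemma}[Gaussian Smoothing]\label{lem:gauss}
Let $\varphi:\R\to\R$ be bounded and continuous, with $\|\Delta_b^3\varphi\|_\infty\le\omega$ for $|b|\le1$. Then $|\E\Delta_b^3\varphi(\xi)|\le C\omega|b|^3$ for every $b\in\R$.
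\end{lemma}

\subsection{Expansion along the Proxy}

For a c\`adl\`ag path $z$, let $X(y,z)$ solve $X_t=y+\int_0^t\bigl(AX_v+F(v,X_v)\bigr)dv+Bz(t)$.

\begin{lemma}[Pathwise Expansion]\label{lem:exp}
Let $r\le1$, and suppose that $|F_i(t,y)-F_i(t,y')|\le n\,r^{\eps_i}(1+|y-y'|)$ for every $i$. Then, for $t\le\min(1,T)$,
\[
X_t(y+h,z+k)=X_t(y,z)+e^{tA}h+Y_t(k)+\Xi(t),\qquad|\Xi_i(t)|\le Cr^{\eps_i}\bigl(1+|h|+\|k\|_\infty\bigr).
\]
\end{lemma}

\begin{proof}
Call the two solutions $X'$ and $X$. Gr\"onwall's lemma gives $|X'_t-X_t|\le C(1+|h|+\|k\|_\infty)$. With the convention $\Xi_0=0$,
\[
\Xi_i(t)=\int_0^t\bigl(\Xi_{i-1}(v)+F_i(v,X'_v)-F_i(v,X_v)\bigr)dv .
\]
The bound follows by induction on $i$, because $\eps_i\le\eps_{i-1}$.
\end{proof}

\begin{prop}[A Priori Estimate]\label{prop:apriori}
For smooth data satisfying \textup{(E$_1$)} and \textup{(R$_1$)}, and for every $T>0$,
\[
[u]_s\le C\bigl([f]_\beta+[g]_s+\|u\|_\infty\bigr).
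\]
\end{prop}

\begin{proof}
Set
\[
N:=\sup_t\cN(u(t,\cdot))<\infty,\qquad U:=\|u\|_\infty,\qquad Q:=\sum_iN^{\vartheta_i}U^{1-\vartheta_i}.
\]
Fix $t$, $x$, $h\neq0$ and $R\ge1$, and put $r:=R\rho(h)$. We claim that, with $C$ independent of $R$,
\begin{equation}\label{claim}
|\Delta_h^3u(t,x)|\le Cr^s\bigl(R^{-3}N+[f]_\beta+\cN(g)+Q+U\bigr).
\end{equation}
This implies $N\le CR^{s-3}N+CR^s([f]_\beta+\cN(g)+Q+U)$. Since $s<3$, we can fix $R$ so that $CR^{s-3}\le1/4$. Since every $\vartheta_i<1$, Young's inequality then gives $CR^sQ\le N/4+C'U$. The proposition therefore follows from \eqref{claim} and Lemma \ref{lem:norms}(i).

If $r>1$, then \eqref{claim} holds because its left side is at most $8U$. Let $r\le1$. We move the time origin to $t$ and apply the scaling with $\sigma=1$. Call $\tilde T$ the new horizon, and put $y:=\mathbb T_r^{-1}x$ and $\tilde h:=\mathbb T_r^{-1}h$. We must estimate $\Delta^3_{\tilde h}\tilde u(0,y)$. Note that $\rho(\tilde h)=1/R$, so $|\tilde h|\le\sqrt n/R$. By \eqref{scale2}, Lemma \ref{lem:exp} applies to $\tilde F$; from here on, $X$ is built from $\tilde F$. Since $(a_i+\eps_i)b_i=s$ and $b_i\le1$, Lemma \ref{lem:norms}(ii) gives, for $\lambda\ge1$,
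\begin{equation}\label{error}
|\tilde u(v,y'+\Xi)-\tilde u(v,y')|\le C\lambda r^sQ\qquad\text{whenever }|\Xi_i|\le\lambda r^{\eps_i}\text{ for all }i.
\end{equation}
With $\tau:=\min(1,\tilde T)$, the Markov property yields
\[
\Delta^3_{\tilde h}\tilde u(0,y)=\E\sum_lc_l\,\tilde u\bigl(\tau,X_\tau(y+l\tilde h,Z)\bigr)+\E\int_0^\tau\sum_lc_l\,\tilde f\bigl(v,X_v(y+l\tilde h,Z)\bigr)dv=:I_1+I_2 .
\]

\emph{Control on the source.} By Lemma \ref{lem:exp} with $k=0$, the four trajectories stay within distance $C$ of each other. Since $\sum_lc_l=0$, we get $|I_2|\le C[\tilde f]_\beta\le Cr^s[f]_\beta$.

\emph{Control near the final time.} Suppose that $\tilde T\le1$, so that $\tilde u(\tau,\cdot)=\tilde g$. By Lemma \ref{lem:exp} and \eqref{error}, we may replace $X_\tau(y+l\tilde h,Z)$ with $X_\tau(y,Z)+le^{\tau A}\tilde h$ at a cost $Cr^sQ$. What remains is a third difference of $\tilde g$ with a bounded step. Hence $|I_1|\le Cr^s(\cN(g)+Q)$.

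\emph{Control away from the final time.} Suppose that $\tilde T>1$, so that $\tau=1$. We apply Proposition \ref{prop:split} with $w:=Re^A\tilde h$, which satisfies $|w|\le C$. Put $X^\perp:=X_1(y,Z^\perp)$. Lemma \ref{lem:exp} gives
\[
X_1(y+l\tilde h,Z)=X^\perp+\Bigl(\frac lR+\frac\xi q\Bigr)w+\Xi^{l},\qquad|\Xi_i^{l}|\le Cr^{\eps_i}\bigl(1+|\xi|\,\|k\|_\infty\bigr).
\]
Define the random function $\varphi(\lambda):=\tilde u(1,X^\perp+\lambda w/q)$. We have $\E[|\xi|\,\|k\|_\infty]\le C$, so \eqref{error} yields
\[
\bigl|I_1-\E\,\Delta^3_{q/R}\varphi(\xi)\bigr|\le Cr^sQ .
\]
For $|b|\le1$ we have $\|\Delta_b^3\varphi\|_\infty\le r^sN\rho(bw/q)^s\le Cr^sN$. The pair $(\varphi,q)$ is independent of $\xi$. Conditioning on it and using Lemma \ref{lem:gauss},
\[
\bigl|\E\,\Delta^3_{q/R}\varphi(\xi)\bigr|\le Cr^sNR^{-3}\,\E q^3\le Cr^sNR^{-3}.
\]
This proves \eqref{claim}.
\end{proof}

\subsection{Conclusion for Smooth Data}

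Assume (E$_\sigma$) and (R$_K$). If $\kappa r\le1$, the rescaled problem satisfies (E$_1$) and (R$_1$), by \eqref{scale2}. Proposition \ref{prop:apriori} and \eqref{scale1} give
\[
[u]^\sigma_s\le C\bigl([f]^\sigma_\beta+[g]^\sigma_s+r^{-s}\|u\|_\infty\bigr).
\]
Take $r=1/\kappa$, or let $r\to\infty$ if $K=0$. Since $\|u\|_\infty\le\|g\|_\infty+T\|f\|_\infty$, we obtain \eqref{main}.

\section{Splitting of the Noise}\label{sec:split}

We prove Proposition \ref{prop:split}. The idea is to approximate a deterministic control by modifying the jumps of one dyadic size, and to correct the error with the jumps of the next size. We assume $\alpha<2$ until the last step.

\emph{A deterministic control.} Let $P_1,\dots,P_n$ be the real polynomials of degree less than $n$ such that $\int_0^1P_i(t)\frac{(1-t)^{j-1}}{(j-1)!}\,dt=\mathbf 1_{\{i=j\}}$. For $y\in\R^{nd}$ put $P[y](t):=\sum_iP_i(t)y_i\in\R^d$. Then
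\begin{equation}\label{control}
\int_0^1e^{(1-t)A}B\,P[y](t)\,dt=y,\qquad\sup_{t\in[0,1]}|P[y](t)|\le C|y| .
\end{equation}

\emph{Representation of $Z$.} Let $(t_\iota,v_\iota,\Sigma_\iota)$ be the points of a Poisson random measure with intensity
\[
\nu:=dt\otimes C_\alpha v^{-1-\alpha/2}dv\otimes\pi(d\Sigma),\qquad t\in[0,1],\ v>0 .
\]
We choose $C_\alpha$ so that $C_\alpha\int_0^\infty(1-e^{-v\lambda/2})v^{-1-\alpha/2}dv=\lambda^{\alpha/2}$ for $\lambda\ge0$. Since $\alpha<2$ and $\pi$ is finite, $\sum v_\iota<\infty$ almost surely. Let $G_\iota$ be standard Gaussian vectors in $\R^d$, independent of each other and of the points, and set
\[
Z_t:=\sum_{t_\iota\le t}(v_\iota\Sigma_\iota)^{1/2}G_\iota .
\]
Given the points, this is a centred Gaussian martingale, which we take c\`adl\`ag. For a step function $p:[0,1]\to\R^d$, the exponential formula for Poisson measures gives
\[
\E\exp\Bigl(i\int_0^1p\cdot dZ\Bigr)=\E\exp\Bigl(-\frac12\sum_\iota v_\iota\,p(t_\iota)\cdot\Sigma_\iota p(t_\iota)\Bigr)=\exp\Bigl(-\int_0^1\psi(p(t))\,dt\Bigr).
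\]
So $Z$ has the required law.

\emph{Construction of $k$.} For $j\ge0$, the $j$-th \emph{layer} consists of the finitely many points with $2^{-j-1}<v_\iota\le2^{-j}$. The layers are independent. Let $\nu_j$ be the intensity of the $j$-th layer, and let
\[
m_j:=C_\alpha\int_{2^{-j-1}}^{2^{-j}}v^{-\alpha/2}dv=c\,2^{-j(1-\alpha/2)} .
\]
Put $w^0:=w$, and suppose that $w^j\in\R^{nd}$ has been defined from the earlier layers. On the $j$-th layer set
\[
\phi(t,v,\Sigma):=m_j^{-1}(v\Sigma)^{1/2}\,\mathsf M^{-1}P[w^j](t),\qquad\Phi:=(v\Sigma)^{1/2}\phi .
\]
With sums running over the points of this layer, define
\[
k_j(t):=\sum_{t_\iota\le t}\Phi_\iota,\qquad q_j^2:=\sum|\phi_\iota|^2,\qquad w^{j+1}:=w^j-Y_1(k_j).
\]

We estimate these quantities conditionally on the earlier layers, and write $\E_j$ for the conditional expectation. By the definitions of $m_j$ and $\mathsf M$, the compensator of $k_j$ is $\int_0^tP[w^j]$. Thus \eqref{control} shows that $-w^{j+1}$ is the compensated Poisson integral of $e^{(1-t)A}B\Phi$. Since $\mathsf M\ge I$ and $\Sigma\le I$,
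\[
\int|\phi|^2d\nu_j=\frac1{m_j}\int_0^1P[w^j]\cdot\mathsf M^{-1}P[w^j]\,dt\le\frac{C|w^j|^2}{m_j},\qquad
\sup|\phi|^2\le\frac{C2^{-j}|w^j|^2}{m_j^2}\le\frac{C|w^j|^2}{m_j}.
\]
As $|\Phi|^2\le2^{-j}|\phi|^2$, it follows that
\[
\int|\Phi|^2d\nu_j+\sup|\Phi|^2\le C2^{-j\alpha/2}|w^j|^2 .
\]
In any Euclidean space, the norm of the compensated Poisson integral of a bounded function $H$ has fourth moment
\[
\int|H|^4+\Bigl(\int|H|^2\Bigr)^2+2\iint(H\cdot H')^2\le\int|H|^4+3\Bigl(\int|H|^2\Bigr)^2,
\]
the integrals being taken against the intensity. We use this for $w^{j+1}$, the identity $\E_jq_j^4=(\int|\phi|^2d\nu_j)^2+\int|\phi|^4d\nu_j$ for $q_j$, and Doob's inequality for $k_j$. The result is
\[
\E_j|w^{j+1}|^4\le C2^{-j\alpha}|w^j|^4,\qquad\E_jq_j^4\le Cm_j^{-2}|w^j|^4,\qquad\E_j\|k_j\|_\infty^2\le C|w^j|^2 .
\]
The first bound gives $\|w^j\|_{L^4}\le C^j2^{-\alpha j(j-1)/8}|w|$, which decays faster than any geometric sequence. Therefore
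\[
\sum_j\|q_j\|_{L^4}+\sum_j\E\|k_j\|_\infty\le C|w| .
\]
Set $k:=\sum_jk_j$ and $q:=(1+\sum_jq_j^2)^{1/2}$. They satisfy the stated moment bounds. The series for $k$ converges uniformly, so $Y_1(k)=w-\lim_jw^j=w$ almost surely.

\emph{Construction of $\xi$.} Put $\phi_\iota:=0$ when $v_\iota>1$. Let $G_*$ be one more independent real standard Gaussian variable, and set
\[
\xi:=\frac1q\Bigl(G_*+\sum_\iota\phi_\iota\cdot G_\iota\Bigr),\qquad Z^\perp:=Z-\frac\xi q\,k .
\]
Condition on the Poisson points, which determine $k$ and $q$. Then $(\xi,Z)$ is jointly Gaussian, $\xi$ is standard, and the covariance of $Z_t$ with $\xi$ is $k(t)/q$. Hence $\xi$ and $Z^\perp$ are conditionally independent. The conditional law of $\xi$ does not depend on the points, so $\xi$ is independent of $(Z^\perp,k,q)$.

\emph{The case $\alpha=2$.} Here $Z=(2\mathsf M)^{1/2}W$ for a Brownian motion $W$. Take $k(t):=\int_0^tP[w]$, $\phi:=(2\mathsf M)^{-1/2}P[w]$, $q^2:=1+\int_0^1|\phi|^2$ and $\xi:=q^{-1}(G_*+\int_0^1\phi\cdot dW)$. The same covariance computation applies. \qed

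\section{Existence and Uniqueness}

We complete the proof of Theorem \ref{thm:upper}. The constants in the $O(\cdot)$ terms below may depend on all the data.

\emph{Existence.} Mollify $F$, $f$ and $g$ in space. This produces smooth data $F^m,f^m,g^m$ which converge uniformly, satisfy (R$_K$), and have no larger norms. The corresponding solutions $u^m$ satisfy \eqref{main}. By Lemma \ref{lem:norms}(ii), they are uniformly $b_i$-H\"older in $x_i$. For $t<t'$, the Markov property gives
\[
|u^m(t,x)-u^m(t',x)|\le(t'-t)\|f\|_\infty+\E\,|u^m(t',X^m_{t'})-u^m(t',x)|,
\]
where $X^m$ starts from $(t,x)$. By Gr\"onwall's lemma, the right side tends to zero with $t'-t$, uniformly in $m$ and locally uniformly in $x$. So a subsequence converges locally uniformly to a continuous function $u$.

Bounds on third differences pass to the limit. By Lemma \ref{lem:norms}(i), applied to $u(t,\sigma\,\cdot)$, the function $u$ satisfies \eqref{main}. The products $F_i^m\cdot D_{x_i}u^m$ converge as distributions, by interpolation and by \eqref{pairing} with exponents slightly below $\theta_{ii}$ and $b_i$. Thus $u$ is a weak solution.

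The paths $X^m-BZ$ have Lipschitz constants $O(1+\sup_{[0,T]}|Z|)$, uniformly in $m$. Hence the pairs $(X^m-B(Z-Z_t),Z)$ are tight. Since $F$ is continuous in $x$, any limit in law gives a weak solution of \eqref{SDE}.

\emph{Representation and uniqueness.} Let $u$ be any weak solution, and let $\varphi\in C_c^\infty(\R^{nd})$ have integral one. For $r\le1$ write $u_r(t,x):=\int\varphi(z)\,u(t,x+\mathbb T_rz)\,dz$, and define $f_r$ and $g_r$ in the same way. Put $V:=Ax+F$. Then $u_r$ solves \eqref{PDE}, in time-integrated form, with terminal value $g_r$ and source $f_r+\sum_i\mathcal R_i$, where
\[
\mathcal R_i(t,x)=r^{-a_i}\int\varphi(z)\bigl[V_i(t,x+\mathbb T_rz)-V_i(t,x)\bigr]\cdot D_{z_i}\bigl[u(t,x+\mathbb T_rz)\bigr]dz .
\]
We estimate this by \eqref{pairing} in the variable $z_i$. On the support of $\varphi$, the increment of $F_i$ has $C^{\theta_{ii}}$ norm $O(r^{a_i+\eps_i-\alpha})$, and $u(t,x+\mathbb T_rz)$ has $C^{b_i}$ seminorm $O(r^{a_ib_i})$. By \eqref{young}, the contribution of $F_i$ is $O(r^\beta)$. For $i\ge2$, the increment of $(Ax)_i$ is $r^{a_{i-1}}z_{i-1}$, and $u(t,x+\mathbb T_rz)$ has $C^{s/a_i}$ seminorm $O(r^s)$. This contribution is again $O(r^\beta)$. So $\|\mathcal R_i\|_\infty\to0$ as $r\to0$.

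The function $u_r$ is absolutely continuous in time and has bounded spatial derivatives. Along any weak solution of \eqref{SDE} starting from $(t,x)$, It\^o's formula gives
\[
u_r(t,x)=\E\Bigl[g_r(X_T)+\int_t^T\Bigl(f_r+\sum_i\mathcal R_i\Bigr)(v,X_v)\,dv\Bigr].
\]
Letting $r\to0$ proves \eqref{FK}, and hence uniqueness.

Finally, let $\sigma\le1\le T$. Then $[u]_s\le\sigma^{-s}[u]^\sigma_s$ and $[f]_\beta^\sigma+[g]^\sigma_s\le\sigma^{\beta/a_n}([f]_\beta+[g]_s)$. Together with \eqref{main}, \eqref{FK} and Lemma \ref{lem:norms}(i), this gives the last assertion of the theorem. \qed

\section{Optimality of the Constant}

The upper bounds in Theorem \ref{thm:sharp} follow from Theorem \ref{thm:upper} and Lemma \ref{lem:E}. For the lower bounds we always take $g=0$, and we use two elementary facts. First, by Lemma \ref{lem:norms} with $i=1$,
\begin{equation}\label{test}
\|\phi\|_\infty\le U\quad\text{and}\quad\phi(\lambda Be_1)-\phi(-\lambda Be_1)\ge cU\qquad\Longrightarrow\qquad[\phi]_s\ge c'U\lambda^{-s}.
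\end{equation}
Second, let $\chi(y):=\max(-1,\min(1,y))$. If $S$ is $L_0$-Lipschitz with $L_0\ge1$, then for $m>0$ and $\theta\in(0,1]$,
\begin{equation}\label{clip}
m^\theta\,\bigl|\chi(S(z)/m)-\chi(S(z')/m)\bigr|\le2L_0|z-z'|^\theta .
\end{equation}

\subsection{Slow Coordinates}

\begin{definition}
A symbol $\psi$ has a \emph{slow coordinate of size $\sigma$}, with constant $L_0\ge1$, if there is an $L_0$-Lipschitz function $S:\R^d\to\R$ such that
\[
S(z+\lambda e_1)=S(z)+\lambda\quad\text{for all }z,\lambda,\qquad\E|S(Z_1)|^{\alpha/2}\le L_0\,\sigma^{\alpha/2}.
\]
\end{definition}

For the two symbols of Theorem \ref{thm:sharp}(a), the function $S(z)=z\cdot e_1$ is such a coordinate, with $L_0=L_0(\alpha)$. So that part of the theorem follows from the next result.

\begin{prop}\label{prop:lower}
Let $\psi$ be non-degenerate and have a slow coordinate of size $\sigma\le1$. Under the hypotheses of Theorem \ref{thm:sharp}, $\best(\psi,T,K)\ge c\,\Theta(\sigma,T,K)$, where $c$ depends also on $L_0$.
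\end{prop}

\begin{proof}
Fix a level $j$. The $j$-th block of $Y_t(Z)$ is $Y_t^j=\int_0^t\frac{(t-v)^{j-1}}{(j-1)!}\,dZ_v$. It has the law of $\omega_tZ_1$, where $\omega_t=c\,t^{a_j/\alpha}$. For $t>0$ put $S_t(z):=\omega_tS(z/\omega_t)$ and $W_t:=S_t(Y_t^j)$. Then $S_t$ is $L_0$-Lipschitz, $S_t(z+\lambda e_1)=S_t(z)+\lambda$, and
\begin{equation}\label{tail}
\PP(|W_t|>y)\le C\bigl(\sigma t^{a_j/\alpha}/y\bigr)^{\alpha/2}\qquad\text{for }y>0.
\end{equation}
We obtain the three terms of $\Theta$ separately. The choice $F=0$, $f=1$ gives $\best\ge T$.

\emph{The term $\sigma^{\beta/a_n-s}$.} Take $j=n$, $F=0$ and
\[
f(t,x):=\mathbf 1_{[1/2,1]}(t)\,\sigma^{\beta/a_n}\,\chi\bigl(S_t(x_n)/\sigma\bigr).
\]
Then $\|f\|_\beta\le C$ by \eqref{clip}, and $\|u\|_\infty\le\sigma^{\beta/a_n}$. Starting from $\pm M\sigma Be_1$ at time $0$, we have $S_t(X_t^n)=W_t\pm M\sigma t^{n-1}/(n-1)!$. By \eqref{tail}, for a large constant $M$ and each $t\in[1/2,1]$, we have $\pm S_t(X^n_t)\ge\sigma$ with probability at least $3/4$. So $\pm u(0,\pm M\sigma Be_1)\ge\sigma^{\beta/a_n}/4$, and \eqref{test} gives $[u]_s\ge c\,\sigma^{\beta/a_n-s}$.

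\emph{The term $T(\kappa/\sigma)^s$.} We may assume that $K>0$. After the reduction to $A_{i,i-1}=I$, the hypothesis reads $KT\ge c$. Let $(i,j)$ attain the maximum in \eqref{kappa}, and write $\theta=\theta_{ij}$, $\eps=\eps_{ij}$ and $K'=K/(2L_0)$. Define
\[
m(t):=\bigl(c_*Kt^{j-i+1}\bigr)^{\frac1{1-\theta}},\qquad H(t,v):=\frac{(t-v)^{j-i}}{(j-i)!}\,K'm(v)^\theta\quad(0\le v\le t).
\]
By homogeneity, there is a constant $c_*>0$, independent of $K$, for which
\begin{equation}\label{peano}
\int_0^tH(t,v)\,dv=4m(t),\qquad0\le H(t,v)\le C_1\frac{m(t)}t .
\end{equation}
Let $F_i$ be the only non-zero block of the drift, and set, for $t>0$,
\[
F_i(t,x):=K'm(t)^\theta\,\chi\Bigl(\frac{S_t(x_j)}{m(t)}\Bigr)e_1,\qquad f(t,x):=\min\bigl(1,m(t)\bigr)\,\chi\Bigl(\frac{S_t(x_j)}{m(t)}\Bigr).
\]
By \eqref{clip}, (R$_K$) holds. The function $f$ is bounded by one and $L_0$-Lipschitz, so $\|f\|_\beta\le C$ and $\|u\|_\infty\le T$.

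Let $X$ be a weak solution of \eqref{SDE} starting at time $0$ from $\lambda Be_1$, where $\lambda:=M\sigma/\kappa$ and $M\ge1$. Put $\ell(t):=\lambda t^{j-1}/(2(j-1)!)$. Then $X_t^j=Y_t^j+(2\ell(t)+z(t))e_1$, where
\[
z(t)=\int_0^tH(t,v)\,\chi_v\,dv,\qquad\chi_v:=\chi\Bigl(\frac{W_v+2\ell(v)+z(v)}{m(v)}\Bigr).
\]
Since $\alpha(j-i+1)-(1-\theta)a_j=\eps$ and $K\sigma^{\theta-1}=\kappa^\eps$, we have
\begin{equation}\label{ratios}
\frac{m(t)}{\sigma t^{a_j/\alpha}}=c\,(\kappa^\alpha t)^{\frac{\eps}{\alpha(1-\theta)}},\qquad\frac{\ell(t)}{\sigma t^{a_j/\alpha}}=c'M(\kappa^\alpha t)^{-\frac1\alpha}.
\end{equation}
Consider the set of bad times $\mathcal B:=\{t\in(0,T]:|W_t|>m(t)+\ell(t)\}$, and let $J:=\int_{\mathcal B}dt/t$. By \eqref{tail} and \eqref{ratios},
\[
\E J\le C\int_0^\infty\Bigl(y^{\frac{\eps}{\alpha(1-\theta)}}+My^{-\frac1\alpha}\Bigr)^{-\alpha/2}\frac{dy}y .
\]
The right side does not depend on $\sigma$, $T$ or $K$, and it tends to zero as $M\to\infty$.

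Let $0<\delta\le1/(2C_1)$. On the event $\{J\le\delta\}$ we have $|\mathcal B\cap[0,t]|\le\delta t$ for all $t$. We claim that on this event
\[
z(t)+\ell(t)>2m(t)\qquad\text{for all }t\in(0,T].
\]
This holds for small $t$, since $|z|\le4m$ and $m/\ell\to0$ as $t\to0$ by \eqref{ratios}. Suppose that it first fails at time $t$. Then $\chi_v=1$ for every $v\in(0,t)\setminus\mathcal B$. So \eqref{peano} gives $z(t)\ge(4-2C_1\delta)m(t)\ge3m(t)$, a contradiction. The claim shows that, on $\{J\le\delta\}$, we have $\chi_t=1$ for all $t\in(0,T]\setminus\mathcal B$.

Since $T\ge1$ and $KT\ge c$, we have $\int_0^T\min(1,m(t))\,dt\ge c_{**}T$ for a constant $c_{**}\in(0,1]$. By \eqref{FK},
\[
u(0,\lambda Be_1)\ge T\bigl(c_{**}-2\delta-2\,\PP(J>\delta)\bigr).
\]
Choosing first $\delta$ and then $M$, we make this at least $c_{**}T/2$. The same argument with the signs reversed gives $u(0,-\lambda Be_1)\le-c_{**}T/2$. Now \eqref{test} yields $[u]_s\ge cT(\kappa/\sigma)^s$.
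\end{proof}

\subsection{An Almost Isotropic Symbol with a Slow Coordinate}

Theorem \ref{thm:sharp}(b) follows from Proposition \ref{prop:lower} and the next construction.

\begin{prop}\label{prop:noise}
For every $\eta>1$ and every $d$, there is a stable symbol on $\R^d$ which satisfies \textup{(ND$_\eta$)} and has a slow coordinate of size $d^{1/2-1/\alpha}$, with $L_0=L_0(\alpha,\eta)$.
\end{prop}

\begin{proof}
Constants in this proof depend on $\alpha$ and $\eta$. For bounded $d$ we can take $\psi(p)=|p|^\alpha$ and $S(z)=z\cdot e_1$, so we assume that $d$ is large. Let $N:=Hd$ and $k:=\lfloor c_*d\rfloor$, where the integer $H$ and the number $c_*\le1/64$ are chosen below. Let $\Gamma$ be a $d\times N$ matrix of independent standard Gaussian entries, with columns $\Gamma^l$. Call $\Gamma_1$ its first row and $\Gamma'$ the matrix of the other rows. Set
\[
\psi(p):=\frac1{\gamma_\alpha N}\sum_{l=1}^N|p\cdot\Gamma^l|^\alpha ,
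\]
with $\gamma_\alpha$ as in the proof of Lemma \ref{lem:E}.

\emph{Three properties of $\Gamma$.} We claim that, with probability tending to one as $d\to\infty$:
\begin{enumerate}
\item[(1)] $\psi$ satisfies (ND$_\eta$);
\item[(2)] $\|\Gamma\|\le3\sqrt N$;
\item[(3)] $|\Gamma'y|\ge\frac12\sqrt d\,|y|$ for every $y\in\R^N$ with at most $2k$ non-zero entries.
\end{enumerate}
For a unit vector $p$, the number $\psi(p)$ is an average of $N$ independent copies of a variable with mean one and an exponential moment. By Chernoff's bound, $\PP(|\psi(p)-1|>\delta)\le2e^{-c(\delta)N}$. The unit sphere has a $\delta$-net with at most $(3/\delta)^d$ points. So, if $H=H(\delta)$ is large, $|\psi-1|\le\delta$ on the net with probability tending to one. The function $\psi^{1/\max(1,\alpha)}$ is subadditive and homogeneous of degree $a:=\min(1,\alpha)$. On the sphere it is therefore at most $\frac{1+\delta}{1-\delta^a}$ and at least $1-\delta-\delta^a\frac{1+\delta}{1-\delta^a}$. For $\delta$ small, this gives (1).

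For (2) and (3) we use \cite[Theorem II.13]{DS}. It states that, for an $m\times l$ standard Gaussian matrix with $m\ge l$, all singular values lie in $[\sqrt m-\sqrt l-t,\sqrt m+\sqrt l+t]$ with probability at least $1-2e^{-t^2/2}$. Taking $t=\sqrt N$ for the transpose of $\Gamma$ gives (2). Next take $t=\sqrt d/4$ for each set of $2k$ columns of $\Gamma'$. Then (3) fails with probability at most $2\binom N{2k}e^{-d/32}$, which tends to zero if $c_*=c_*(H)$ is small.

By Fubini's theorem, we can fix $\Gamma'$ so that (1)--(3) hold with probability at least $1/2$ with respect to $\Gamma_1$. In particular, this $\Gamma'$ satisfies (3) and $\|\Gamma'\|\le3\sqrt N$.

\emph{The decoder.} Consider the vectors $y$ with at most $k$ non-zero entries. By (3), the map $\Gamma'y\mapsto y$ is well defined and $2d^{-1/2}$-Lipschitz on their images. By Kirszbraun's theorem it extends to a map $\mathcal D:\R^{d-1}\to\R^N$ with the same Lipschitz constant. Writing $z=(z^{1},z')\in\R\times\R^{d-1}$, we set
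\[
S(z):=z^{1}-\Gamma_1\cdot\mathcal D(z').
\]
Clearly $S(z+\lambda e_1)=S(z)+\lambda$. Under (2), $S$ is $(1+6\sqrt H)$-Lipschitz.

\emph{The fluctuations.} Let $\zeta\in\R^N$ have independent standard symmetric $\alpha$-stable entries, and put $V:=(\gamma_\alpha N)^{-1/\alpha}\zeta$. Then $Z_1$ has the law of $\Gamma V$, and
\[
S(\Gamma V)=\Gamma_1\cdot\bigl(V-\mathcal D(\Gamma'V)\bigr).
\]
Let $V^*$ keep the $k$ entries of $V$ of largest modulus and set the others to zero. Let $\zeta^*$ be the $(k+1)$-th largest of the $|\zeta_l|$. Since $\mathcal D(\Gamma'V^*)=V^*$,
\[
|V-\mathcal D(\Gamma'V)|\le(1+6\sqrt H)\,|V-V^*|\le CN^{\frac12-\frac1\alpha}\,\zeta^* .
\]
Moreover, $\E(\zeta^*)^{\alpha/2}\le\frac N{k+1}\,\E|\zeta_1|^{\alpha/2}\le C$. The vector $V-\mathcal D(\Gamma'V)$ does not involve $\Gamma_1$, and $\E|\Gamma_1\cdot y|^{\alpha/2}\le|y|^{\alpha/2}$ for fixed $y$. Hence
\[
\E_{\Gamma_1}\E_\zeta\,|S(\Gamma V)|^{\alpha/2}\le C\bigl(d^{\frac12-\frac1\alpha}\bigr)^{\alpha/2}.
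\]
By Markov's inequality, there is a value of $\Gamma_1$ for which (1) and (2) hold and the inner expectation is at most three times this bound.
\end{proof}

\section{Symbols Bounded Only from Below}

We prove Theorem \ref{thm:onesided}. This time the drift creates the slow coordinate, by recording the past of the noise in another coordinate. We write $z^l$ for the $l$-th coordinate of $z\in\R^d$.

\emph{The noise.} Let $\zeta_1,\dots,\zeta_d$ be independent real stable processes with symbol $|2p|^\alpha$. For $M\ge1$ put
\[
Z':=(\zeta_1+\zeta_2,\ \zeta_1+\zeta_3),\qquad Z:=(\zeta_1,\ MZ',\ \zeta_4,\dots,\zeta_d).
\]
Then $\psi(p)=\sum_l|2y^l|^\alpha$, where $y=(p^1+Mp^2+Mp^3,Mp^2,Mp^3,p^4,\dots,p^d)$. Since $|p|\le2|y|$ and $\alpha\le2$, we have $\psi(p)\ge|p|^\alpha$.

Independent L\'evy processes have no common jumps. So the jumps of $\zeta_1$ can be read from those jumps of $Z'$ whose two coordinates are equal. Because $\alpha<2$, $\zeta_1(t)$ is the limit in probability of the sum of its jumps before $t$ of modulus larger than $\delta$, as $\delta\to0$. Hence, for each $t$, $\zeta_1(t)$ is almost surely a measurable function of $(Z'_v)_{v<t}$.

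\emph{Recording the path.} Enumerate as $(t_l,U_l)$ the pairs consisting of a rational time in $(0,T)$ and an open rational rectangle in $\R^2$. For an integer $J$, let
\[
N_t:=\sum_{l\le J,\ t_l<t}2^l\,\mathbf 1\{Z'_{t_l}\in U_l\}.
\]
For an integer $m$ with $\PP(N_t=m)>0$, let $\Phi_t(m)$ be $\tan\E[\arctan\zeta_1(t)\mid N_t=m]$, truncated to $[-J,J]$. Set $\Phi_t(m)=0$ at the other integers and interpolate linearly. Then $\Phi_t$ is $2J$-Lipschitz and depends measurably on $t$. By martingale convergence, $\Phi_t(N_t)\to\zeta_1(t)$ almost surely for each $t$, as $J\to\infty$. For $\delta>0$ define
\[
G(t,y):=\sum_{l\le J}\frac{2^l}{\delta}\,\mathbf 1_{[t_l,t_l+\delta]}(t)\,\min\Bigl(1,\frac{\operatorname{dist}(y,U_l^c)}{\delta}\Bigr).
\]
This function is bounded, and Lipschitz in $y$ uniformly in $t$. The process $Z'$ is right-continuous, and $Z'_{t_l}\notin\partial U_l$ almost surely. Hence, for each $t$, $\int_0^tG(v,Z'_v)\,dv\to N_t$ almost surely as $\delta\to0$.

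\emph{The drift and the source.} With $\theta:=\theta_{11}$, take $F_i=0$ for $i\ge2$ and set
\[
F_1(t,x):=M^{\theta/2}\,G\bigl(t,(x_1^2,x_1^3)/M\bigr)\,e_4,\qquad S_t(z):=z^1-\Phi_t\bigl(M^{-\theta/2}z^4\bigr).
\]
For fixed $J$ and $\delta$, the $\theta$-H\"older constant of $F_1$ is $O(M^{-\theta/2})$. So for large $M$, the drift satisfies (R$_K$) and $S_t$ is $2$-Lipschitz. If $X$ starts from $\lambda Be_1$ at time $0$, the value of $S_t$ at the first block of $X_t$ is $\lambda+W_t$, where
\[
W_t:=\zeta_1(t)-\Phi_t\Bigl(\int_0^tG(v,Z'_v)\,dv+M^{-\theta/2}\zeta_4(t)\Bigr).
\]
Let $\eps\in(0,1)$. Choosing $J$, then $\delta$, then $M$, we obtain $\int_0^T\PP(|W_t|>\eps)\,dt\le T/4$. Take $g=0$ and $f(t,x):=\eps^\beta\chi(S_t(x_1)/\eps)$. Then
\[
\|f\|_\beta\le C,\qquad\|u\|_\infty\le T\eps^\beta,\qquad\pm u(0,\pm2\eps Be_1)\ge T\eps^\beta/2 .
\]
By \eqref{test}, $\best(\psi,T,K)\ge cT\eps^{-\alpha}$. Since $\eps$ is arbitrary, the theorem follows. \qed

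\appendix
\section{Appendix: Technical Tools}

\paragraph{Proof of Lemma \ref{lem:norms}.}
Let $\gamma\in(0,3)$ be non-integer. For bounded continuous functions on $\R^m$, the quantity $\sup_{x,h}|\Delta^3_h\phi(x)|/|h|^\gamma$ is equivalent to the H\"older seminorm of order $\gamma$, with constants depending on $m$ and $\gamma$. The version with $\|\phi\|_\infty$ added to both sides is in \cite[Sections 2.5.7 and 2.5.12]{Tr}, and that term disappears by scaling.

The constants for $m=2$ serve in every dimension. Indeed, derivatives of order at most two are symmetric forms. The H\"older seminorm is therefore the supremum of
\[
\frac{|\partial_\omega^{\lfloor\gamma\rfloor}\phi(x)-\partial_\omega^{\lfloor\gamma\rfloor}\phi(y)|}{|x-y|^{\gamma-\lfloor\gamma\rfloor}}
\]
over $x\ne y$ and unit vectors $\omega$. Each such quotient involves only the restriction of $\phi$ to an affine plane; compare \cite[Section 3]{KP}.

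Taking $h$ in a single block, we get $[\phi]_{s,i}\le C\cN(\phi)$. For $i=1$ and integer $s$, this holds by definition. Conversely,
\[
|\Delta_h^3\phi|\le|\Delta^3_{Bh_1}\phi|+C\sum_{i\ge2}[\phi]_{s,i}\,|h_i|^{s/a_i}\le C[\phi]_s\,\rho(h)^s .
\]
The supremum norms of the derivatives in $\|\phi\|_s$ are controlled by one-dimensional interpolation along lines. This proves (i).

For (ii), let $\varphi$ be the restriction of $\phi$ to the line through $x$ and $y$, parametrized by arc length. Let $\omega_k(v):=\sup_{|h|\le v}\|\Delta_h^k\varphi\|_\infty$. Marchaud's inequality \cite[Chapter 2, Section 8]{DL} states that $\omega_1(\lambda)\le C\lambda\int_\lambda^\infty\omega_3(v)v^{-2}dv$. For $v\ge\lambda$ we have $\lambda\le\lambda^bv^{1-b}$. Hence
\[
\omega_1(\lambda)\le C\lambda^b\int_0^\infty\min\bigl(\cN(\phi)v^{s/a_i},\,8\|\phi\|_\infty\bigr)\frac{dv}{v^{1+b}}\le C_b\,\lambda^b\,\cN(\phi)^\vartheta\|\phi\|_\infty^{1-\vartheta},
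\]
which is (ii). \qed

\paragraph{Proof of Lemma \ref{lem:gauss}.}
For $y\in[0,1]^3$ let $\bar y:=(y_1+y_2+y_3)/3$. Write $\varphi=\varphi_0+\varphi_1$, where
\[
\varphi_0(x):=-\int_{[0,1]^3}\Delta^3_{\bar y}\varphi(x)\,dy,\qquad\varphi_1(x):=\sum_{l=1}^3c_l\int_{[0,1]^3}\varphi(x+l\bar y)\,dy .
\]
Then $\|\varphi_0\|_\infty\le\omega$, and $\varphi_1'''=\sum_{l=1}^3c_l(3/l)^3\Delta^3_{l/3}\varphi$ is bounded by $C\omega$. Let $\mathsf g$ be the standard Gaussian density. We obtain
\[
\|(\varphi*\mathsf g)'''\|_\infty\le\|\varphi_0\|_\infty\|\mathsf g'''\|_{L^1}+\|\varphi_1'''\|_\infty\le C\omega .
\]
The lemma follows, since $\E\Delta_b^3\varphi(\xi)=\Delta^3_b(\varphi*\mathsf g)(0)$. \qed

\end{document}
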